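\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Calder\'on conditions and quantiles]{Calder\'on conditions and orbit transversals via quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $H$ of automorphisms of a locally compact abelian group $A$ defines a continuous wavelet transform on ${\rm L}^2(A)$. A theorem of F\"uhr states that weakly admissible wavelets exist precisely when, outside a null set, the dual action has compact stabilizers and a Borel transversal. Its original proof depends on ergodic decomposition and on a measurable selection theorem.

We give a short proof that needs neither. The Calder\'on integral puts a probability measure on almost every orbit. After identifying the dual group with a Borel subset of $[0,1]$, we pick the $t$-quantile of each of these measures. By Fubini's theorem, the result is a transversal for almost every $t$.

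The argument yields the whole measure-theoretic form of F\"uhr's theorem, and shows that its quasi-invariance hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A function $\psi\in{\rm L}^2(\mathbb{R})$ gives rise to an isometric continuous wavelet transform exactly when it satisfies the {\bf Calder\'on condition}
\[
 \int_{\mathbb{R}\setminus\{0\}} |\widehat\psi(a\xi)|^2\,\frac{da}{|a|}=1 \qquad (\xi\neq 0)~.
\]
One can read this as saying that $|\widehat\psi|^2$ is a probability density on the orbit of $\xi$ under dilations. The same reading is available for matrix groups acting on $\mathbb{R}^d$, see \cite{BeTa,FuMa,LWWW}, and for automorphism groups of locally compact abelian groups. In these settings there may be many orbits, and a single function that is integrable along almost all of them, with nonzero integral, need not exist.

F\"uhr \cite[Theorems 6 and 12]{Fu} showed that such a function exists if and only if, up to a null set, the stabilizers are compact and the orbits have a Borel transversal. His proof first decomposes the measure over the orbits, then identifies the result with the ergodic decomposition of \cite{GrSch}, and finally applies a cross-section theorem. The result has recently been applied to further wavelet systems in \cite{FuRa}.

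Close relatives of the theorem occur in two other areas. In probability, Kallenberg \cite{Ka07,Ka11} studied orbit measures and orbit selection for measurably proper actions; see also \cite[Section 2]{GeLa}. In ergodic theory, Avraham-Re'em and Peterzil \cite[Theorem C]{AvPe} characterized totally dissipative actions by the same two conditions; see also \cite{ArIsMa}. In \cite{AvPe}, the passage from countably separated orbits to a transversal is supplied by the selection theorems of von Neumann and Burgess.

The purpose of this paper is to show that the transversal can simply be written down. If the underlying space is viewed as a subset of $[0,1]$, then for almost every $t\in(0,1)$ it suffices to take
\[
 C_t=\{\xi : \xi \mbox{ is the $t$-quantile of the probability measure on its own orbit}\}~.
\]
Apart from basic integration theory and Fourier analysis, we use only two textbook facts about standard Borel spaces, both stated in Section \ref{sect:setup}.

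Section \ref{sect:wavelets} recalls the wavelet setting and states the characterization (Theorem \ref{thm:wavelet}). Section \ref{sect:setup} reduces it to a statement about Borel actions (Theorem \ref{thm:main}), which is proved in Section \ref{sect:proof}. The last section contains an application to discrete series representations, and compares the argument with earlier ones.

\section{Wavelet transforms and the dual action}\label{sect:wavelets}

We use the notation of \cite{Fu}, and refer to \cite{Fo} for background on harmonic analysis. Let $A$ be a second countable locally compact abelian group, and $H$ a second countable locally compact group acting continuously on $A$ by automorphisms. Haar measures are left invariant, and the Haar measure of a set $B$ is written $|B|$. Define $\delta(h)>0$ by $|h(B)|=\delta(h)|B|$ for Borel sets $B\subset A$. The group $G=A\rtimes H$ has Haar measure $\delta(h)^{-1}da\,dh$, and acts unitarily on ${\rm L}^2(A)$ by
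\[
 \pi(a,h)f(x)=\delta(h)^{-1/2}f(h^{-1}(x-a))~.
\]
The {\bf dual action} is the right action of $H$ on $\widehat A$ given by $(\xi.h)(x)=\xi(h(x))$. We equip $\widehat A$ with Plancherel measure. A change of variables gives
\begin{equation}\label{eqn:fourier}
 (\pi(a,h)f)^{\wedge}(\xi)=\delta(h)^{1/2}\,\overline{\xi(a)}\,\widehat f(\xi.h)~.
\end{equation}
Thus every $H$-invariant Borel set $X\subset\widehat A$ defines a closed $\pi$-invariant subspace
\[
 \mathcal{H}_X=\{f\in{\rm L}^2(A):\widehat f=0\mbox{ a.e. outside }X\}~.
\]

\begin{defn}
For $\psi\in\mathcal{H}_X$, put $V_\psi f(a,h)=\langle f,\pi(a,h)\psi\rangle$. The vector $\psi$ is {\bf weakly admissible} if $V_\psi$ maps $\mathcal{H}_X$ boundedly and injectively into ${\rm L}^2(G)$.
\end{defn}

The following criterion is well known \cite{FuMa,LWWW,Fu}. We include the usual computation.

\begin{lemma}\label{lem:calderon}
A vector $\psi\in\mathcal{H}_X$ is weakly admissible iff $\xi\mapsto\int_H|\widehat\psi(\xi.h)|^2dh$ is essentially bounded and a.e.\ positive on $X$.
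\end{lemma}

\begin{proof}
By (\ref{eqn:fourier}), $V_\psi f(\cdot,h)$ is the inverse Fourier transform of the integrable function $\xi\mapsto\delta(h)^{1/2}\widehat f(\xi)\overline{\widehat\psi(\xi.h)}$. Plancherel's identity holds for integrable functions if the value $\infty$ is allowed on both sides. Together with Tonelli's theorem, it gives
\[
 \|V_\psi f\|_2^2=\int_X|\widehat f(\xi)|^2\int_H|\widehat\psi(\xi.h)|^2\,dh\,d\xi~.
\]
The claim follows, since $\widehat f$ ranges over all of ${\rm L}^2(X)$.
\end{proof}

We can now state the result to be proved.

\begin{thm}[{F\"uhr \cite[Theorem 6]{Fu}}]\label{thm:wavelet}
Let $X\subset\widehat A$ be an $H$-invariant Borel set. Then $\mathcal{H}_X$ contains a weakly admissible vector iff some conull $H$-invariant Borel set $B\subset X$ has both of the following properties:
\begin{enumerate}
\item Every point of $B$ has a compact stabilizer.
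\item Some Borel set $C\subset B$ contains exactly one point of each orbit in $B$.
\end{enumerate}
\end{thm}

\section{Borel actions and the measure-theoretic result}\label{sect:setup}

A Borel space is {\bf standard} if it is isomorphic to a Borel subset of a complete separable metric space. We need two classical facts.
\begin{enumerate}
\item[(B1)] Every standard Borel space is isomorphic to a Borel subset of $[0,1]$; see \cite[15.6]{Ke}.
\item[(B2)] (Souslin) If a subset of a standard Borel space and its complement are both images of standard Borel spaces under Borel maps, then the subset is Borel; see \cite[14.4, 14.11]{Ke}.
\end{enumerate}

In this section and the next, $X$ is a standard Borel space, $H$ is a second countable locally compact group with a jointly Borel right action on $X$, and $\lambda$ is a $\sigma$-finite Borel measure on $X$. We do not assume that $\lambda$ is quasi-invariant. We write $H_\xi$ for the stabilizer of $\xi$, and $X_c$ for the set of points with compact stabilizer.

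Using (B1), {\em we regard $X$ as a Borel subset of $[0,1]$}, and measures on $X$ as measures on $[0,1]$. No compatibility between the action and the order or topology of $[0,1]$ is required. We also fix a compact neighborhood $K$ of the identity in $H$.

\begin{defn}
The action is {\bf weakly admissible} if some Borel function $\varphi:X\to[0,\infty)$ satisfies
\begin{equation}\label{eqn:adm}
 0<\Phi(\xi):=\int_H\varphi(\xi.h)\,dh<\infty\qquad\mbox{for $\lambda$-a.e. }\xi\in X~.
\end{equation}
\end{defn}

The function $\Phi$ is Borel by Tonelli's theorem, and constant on orbits by left invariance of Haar measure. The link to wavelets is the following normalization argument, taken from \cite{Fu}.

\begin{lemma}\label{lem:link}
In the setting of Section \ref{sect:wavelets}, $\mathcal{H}_X$ contains a weakly admissible vector iff the dual action on $X$ is weakly admissible with respect to Plancherel measure.
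\end{lemma}

\begin{proof}
Given $\psi$, take $\varphi=|\widehat\psi|^2$ and use Lemma \ref{lem:calderon}. Conversely, let $\varphi$ satisfy (\ref{eqn:adm}). Its minimum with a strictly positive integrable function still satisfies (\ref{eqn:adm}), so we may assume that $\varphi$ is integrable. Define $\psi\in\mathcal{H}_X$ by $\widehat\psi=(\varphi/(1+\Phi))^{1/2}$ on $X$. The integral in Lemma \ref{lem:calderon} then equals $\Phi/(1+\Phi)\in(0,1)$ a.e.\ on $X$.
\end{proof}

The next lemma settles the measurability questions concerning orbits and stabilizers. It rests on the familiar device of averaging over the group to gain continuity, as in Varadarajan \cite{Va}.

\begin{lemma}\label{lem:borel}
All stabilizers are closed, and for every $\sigma$-compact set $L\subset H$ the set
\[
 R_L=\{(\xi,\eta)\in X\times X:\eta\in\xi.L\}
\]
is Borel. Moreover, all orbits are Borel, and $X_c$ is Borel and invariant.
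\end{lemma}

\begin{proof}
Recalling that the points of $X$ are real numbers, put
\[
 d(\xi,\eta)=\int_K|\xi.h-\eta.h|\,dh~.
\]
This is a Borel function on $X\times X$. It is a metric, because $d(\xi,\eta)=0$ forces $\xi.h=\eta.h$ for some $h$, and so $\xi=\eta$.

Each orbit map $g\mapsto\xi.g$ is $d$-continuous. Indeed, fix $g$, and let $u(h)=\xi.h$ on $gKK$ and $u=0$ elsewhere. For $g'\in gK$ we have $d(\xi.g',\xi.g)\le\int_H|u(g'h)-u(gh)|\,dh$. This tends to $0$ as $g'\to g$, by continuity of translation in ${\rm L}^1(H)$.

It follows that $H_\xi$ is closed. It also follows that, for compact $L$ with a countable dense subset $D$,
\[
 \eta\in\xi.L\quad\Longleftrightarrow\quad\inf_{g\in D}d(\xi.g,\eta)=0~.
\]
Hence $R_L$ is Borel for compact $L$, and therefore for $\sigma$-compact $L$. This includes all open sets $L$. The orbits are the sections of $R_H$. Finally, let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $H$. Then $\xi\in X_c$ iff $(\xi,\xi)\notin R_{H\setminus K_n}$ for some $n$, so $X_c$ is Borel. It is invariant because $H_{\xi.g}=g^{-1}H_\xi g$.
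\end{proof}

Let $q:X\to X/H$ be the map onto the orbit space. A set $E\subset X/H$ is Borel, by definition, if $q^{-1}(E)$ is. A {\bf pseudo-image} of $\lambda$ is the image under $q$ of a finite measure equivalent to $\lambda$. We say that $\lambda$ {\bf decomposes over the orbits} if there are a $\sigma$-finite measure $\overline\lambda$ on $X/H$, equivalent to a pseudo-image, and measures $\beta_\OO$ on $X$, for $\OO\in X/H$, such that:
\begin{itemize}
\item for every Borel set $B\subset X$, the function $\OO\mapsto\beta_\OO(B)$ is Borel, and
\begin{equation}\label{eqn:decomp}
 \lambda(B)=\int_{X/H}\beta_\OO(B)\,d\overline\lambda(\OO)~;
\end{equation}
\item $\beta_\OO(X\setminus\OO)=0$ for $\overline\lambda$-a.e.\ $\OO$.
\end{itemize}
A {\bf $\lambda$-transversal} is a Borel subset $C$ of a conull invariant Borel set $Y$ that contains exactly one point of each orbit in $Y$.

For quasi-invariant $\lambda$, the following is \cite[Theorem 12]{Fu}.

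\begin{thm}\label{thm:main}
Consider the conditions
\begin{enumerate}
\item[(a)] The action is weakly admissible.
\item[(b)] $\lambda$ decomposes over the orbits.
\item[(c)] $Y/H$ is standard for some conull invariant Borel set $Y\subset X$.
\item[(d)] There is a $\lambda$-transversal.
\end{enumerate}
Then (b), (c) and (d) are equivalent. Condition (a) holds iff these conditions hold and $\lambda(X\setminus X_c)=0$.
\end{thm}

Theorem \ref{thm:wavelet} follows at once. By Lemma \ref{lem:link} and Theorem \ref{thm:main}, a weakly admissible vector exists iff $X_c$ is conull and there is a $\lambda$-transversal $C\subset Y$. In that case $B=Y\cap X_c$ and $C\cap B$ have properties (1) and (2). Conversely, (1) makes $X_c$ conull, and (2) provides a $\lambda$-transversal.

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Everything is trivial if $\lambda=0$. Otherwise choose a Borel function $w:X\to(0,\infty)$ with $\int w\,d\lambda=1$. Passing from $\lambda$ to $w\lambda$ affects none of the conditions; in (b), one replaces $\beta_\OO$ by $w\beta_\OO$. So we assume that $\lambda(X)=1$.

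The key step is the following construction.

\begin{lemma}\label{lem:quantile}
Let $Z\subset X$ be a conull invariant Borel set. Let $(P_\xi)_{\xi\in Z}$ be probability measures on $X$ with $P_\xi(\xi.H)=1$, such that for every Borel set $B$ the function $\xi\mapsto P_\xi(B)$ is Borel and constant on orbits. For $0<t<1$, let
\[
 Q_t(\xi)=\min\{s\in[0,1]:P_\xi([0,s])\ge t\}~.
\]
Then $C_t=\{\xi\in Z:Q_t(\xi)=\xi\}$ is a $\lambda$-transversal for Lebesgue-almost every $t$.
\end{lemma}

\begin{proof}
Distribution functions are nondecreasing and right continuous. So the minimum exists, and for $s\in[0,1]$,
\[
 Q_t(\xi)\le s\quad\Longleftrightarrow\quad t\le P_\xi([0,s])~.
\]
This shows that $(t,\xi)\mapsto Q_t(\xi)$ is Borel. It also shows that $t\mapsto Q_t(\xi)$ carries Lebesgue measure to $P_\xi$, since the two measures agree on all intervals $[0,s]$. As $P_\xi(\xi.H)=1$, we obtain for every $\xi\in Z$ that
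\[
 Q_t(\xi)\in\xi.H\qquad\mbox{for almost every }t~.
\]
This is a Borel condition on $(t,\xi)$, because $R_H$ is Borel. By Fubini's theorem, the Borel set
\[
 Y_t=\{\xi\in Z:Q_t(\xi)\in\xi.H\}
\]
is conull for almost every $t$. Since $Q_t$ is constant on orbits, $Y_t$ is invariant, and each orbit in $Y_t$ contains exactly one fixed point of $Q_t$, namely the value of $Q_t$ on that orbit. Finally, $C_t$ is Borel and contained in $Y_t$.
\end{proof}

\subsection{Proof of $(a)\Rightarrow(d)$, and compactness of the stabilizers}\label{sub:ad}

Let $\varphi$ and $\Phi$ be as in (\ref{eqn:adm}). Lemma \ref{lem:quantile} applies to $Z=\{0<\Phi<\infty\}$ and
\begin{equation}\label{eqn:kernel}
 P_\xi(B)=\frac{1}{\Phi(\xi)}\int_H(\mathbf{1}_B\varphi)(\xi.h)\,dh~.
\end{equation}
Indeed, $P_\xi(X)=P_\xi(\xi.H)=1$, and the integral is Borel and constant on orbits for the same reasons as $\Phi$. This proves (d).

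For $\xi\in Z$, the measure $\varphi(\xi.h)\,dh$ on $H$ is finite, nonzero, and invariant under left translation by $H_\xi$. Choose a compact set $L$ carrying more than half of its mass. Then $gL\cap L\ne\emptyset$ for all $g\in H_\xi$. So the closed group $H_\xi$ lies in the compact set $LL^{-1}$, and $Z\subset X_c$.

\subsection{Proof of $(b)\Rightarrow(d)$}

By (\ref{eqn:decomp}), the function $\OO\mapsto\beta_\OO(X)$ is integrable. Hence there is a $\overline\lambda$-conull Borel set $E\subset X/H$ such that $\beta_\OO$ is finite and concentrated on $\OO$ for all $\OO\in E$. Put
\[
 Z=q^{-1}(\{\OO\in E:\beta_\OO(X)>0\})~.
\]
For $\OO\in E$, either $\OO\subset Z$ or $\beta_\OO=0$, and in both cases $\beta_\OO(X\setminus Z)=0$. Thus $Z$ is conull by (\ref{eqn:decomp}). Now apply Lemma \ref{lem:quantile} to $P_\xi=\beta_{\xi.H}/\beta_{\xi.H}(X)$.

\subsection{Proof of $(d)\Rightarrow(c)$}\label{sub:dc}

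Let $C\subset Y$ be a $\lambda$-transversal, and let $r:Y\to C$ send $\xi$ to the point of $C$ on its orbit. For a Borel set $B\subset C$, the set $r^{-1}(B)$ and its complement in $Y$ are the images of $B\times H$ and $(C\setminus B)\times H$ under the action. By (B2), $r$ is Borel. It therefore induces a Borel bijection $Y/H\to C$, whose inverse $q|_C$ is Borel as well. So $Y/H$ is standard.

\subsection{Proof of $(d)\Rightarrow(a)$ when $X_c$ is conull}\label{sub:da}

With $r$ as in \ref{sub:dc}, the set
\[
 C.K=\{\xi\in Y:(r(\xi),\xi)\in R_K\}
\]
is Borel by Lemma \ref{lem:borel}. Let $\varphi$ be its indicator function. For $c\in C$, we have $c.h\in C.K$ iff $c.h\in c.K$ iff $h\in H_cK$. Hence, for $\xi\in Y$,
\[
 \Phi(\xi)=\Phi(r(\xi))=|H_{r(\xi)}K|~.
\]
If $\xi\in Y\cap X_c$, then $H_{r(\xi)}K$ is a compact neighborhood of the identity, so its Haar measure is positive and finite.

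\subsection{Proof of $(c)\Rightarrow(b)$}

Let $\overline\lambda$ be the image of $\lambda$ under $q$. We use the conditional distributions of $\lambda$ given $q$. These are probability measures $\beta_\OO$ on $[0,1]$ such that $\OO\mapsto\beta_\OO(B)$ is Borel and
\begin{equation}\label{eqn:cond}
 \lambda(B\cap q^{-1}(E))=\int_E\beta_\OO(B)\,d\overline\lambda(\OO)
\end{equation}
for all Borel sets $B\subset[0,1]$ and $E\subset X/H$.

For completeness, we recall their textbook construction \cite[Theorem 6.3]{Ka02}. For rational $s\ge0$, let $F_s:X/H\to[0,1]$ be a Radon--Nikodym density of $E\mapsto\lambda([0,s]\cap q^{-1}(E))$ with respect to $\overline\lambda$, where $F_s=1$ for $s\ge1$. After setting all $F_s$ equal to $1$ on a suitable Borel null set, $F_s(\OO)$ is nondecreasing in $s$ for every $\OO$. Then $u\mapsto\inf_{s>u}F_s(\OO)$ is the distribution function of a probability measure $\beta_\OO$ on $[0,1]$. For $B=[0,u]$, measurability is clear, and (\ref{eqn:cond}) follows by dominated convergence. Dynkin's lemma extends both to all Borel sets $B$.

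Now let $Y$ be as in (c). By (B1), there are Borel sets $E_n\subset Y/H$, $n\in\mathbb{N}$, such that every point of $Y/H$ is the intersection of those $E_n$ which contain it; take the traces of the rational intervals. Applying (\ref{eqn:cond}) to $E=E_n$ and $B=q^{-1}(E_n)$ shows that $\beta_\OO(q^{-1}(E_n))=1$ for a.e.\ $\OO\in E_n$. Every orbit $\OO\subset Y$ satisfies
\[
 \OO=\bigcap_{n\,:\,\OO\in E_n}q^{-1}(E_n)~,
\]
so $\beta_\OO(\OO)=1$ for a.e.\ $\OO$. The restrictions of the $\beta_\OO$ to $X$ form the required decomposition, by (\ref{eqn:cond}) with $E=X/H$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Discrete series and concluding remarks}

The map $r$ also gives a quick proof of the necessary condition for discrete series subrepresentations found in \cite{Fu}.

\begin{cor}
In the setting of Section \ref{sect:wavelets}, suppose that $\mathcal{H}_X\neq\{0\}$ is irreducible and contains a weakly admissible vector. Then $X$ contains a conull orbit, and its stabilizers are compact.
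\end{cor}

\begin{proof}
Let $\lambda$ be a probability measure equivalent to Plancherel measure on $X$. By Theorem \ref{thm:wavelet}, $X_c$ is conull and there is a $\lambda$-transversal; let $r$ be as in \ref{sub:dc}. By irreducibility, every invariant Borel subset of $X$ is null or conull. So the image of $\lambda$ under $r$ is a probability measure on $[0,1]$ taking only the values $0$ and $1$. It is therefore the point mass at some $c$. The orbit $r^{-1}(\{c\})$ is conull, hence meets $X_c$, and hence lies in $X_c$.
\end{proof}

\begin{rem}
The level $t$ in Lemma \ref{lem:quantile} cannot be fixed in advance, since orbits need not be closed in $[0,1]$. For instance, $X=(0,1)\setminus\{1/2\}$ may be a single orbit, with $P_\xi$ equal to Lebesgue measure, and then the median does not belong to $X$. This is the reason for the use of Fubini's theorem.
\end{rem}

\begin{rem}
The function $\varphi$ in (a) can be taken strictly positive. Apply \ref{sub:da} to compact sets $K_n\supset K$, $n\ge1$, that cover $H$, obtaining functions $\varphi_n$ with orbit integrals $\Phi_n\ge|K|$ on $Y$. Then let $\varphi=\sum_n2^{-n}\varphi_n/\Phi_n$ on $Y\cap X_c$, and $\varphi=1$ elsewhere.
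\end{rem}

\begin{rem}
Of Section \ref{sect:proof}, Theorem \ref{thm:wavelet} requires only Lemma \ref{lem:quantile} and Subsections \ref{sub:ad}, \ref{sub:dc} and \ref{sub:da}. Its ``only if'' part, which is the hard direction in \cite{Fu}, does not even use (B2).

Lemma \ref{lem:quantile} takes the place of the Radon--Nikodym cocycle, the ergodic decomposition, the theory of analytic quotients and the cross-section theorem in \cite{Fu}. It likewise avoids the selection theorems quoted in \cite{AvPe}. Lemma \ref{lem:borel} makes it unnecessary to put a Borel structure on the space of closed subgroups, as both papers do. It also shows that the set $C.K$, which already appears in \cite{Fu}, is Borel. This removes the appeal to universal measurability and to the uniqueness of quasi-invariant measure classes on orbits.
\end{rem}

\begin{rem}
The ingredients of the key step have separate histories. The measures (\ref{eqn:kernel}) are weighted versions of the orbit measures in \cite{Ka07} and \cite{Fu}. Representing a probability kernel as an image of Lebesgue measure under its quantile function is classical, see \cite[Lemma 3.22]{Ka02}. The principle that a kernel permits a measurable choice is due to Blackwell and Ryll-Nardzewski \cite{BlRy}: a Borel subset of a product of Polish spaces contains the graph of a Borel map if some probability kernel gives positive mass to all of its sections. We do not use their theorem. Our contribution is the observation that, once a null set of orbits may be discarded, a single quantile already makes the choice, and that this choice is automatically constant on orbits. We are not aware of an earlier proof of Theorem \ref{thm:wavelet} or Theorem \ref{thm:main} along these lines.
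\end{rem}

\end{document}
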